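\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restrict}{\mathbin{\llcorner}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{An elementary proof of Cheeger's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Philippis, Marchese and Rindler proved Cheeger's conjecture that every chart of a Lipschitz differentiability space sends the reference measure to an absolutely continuous measure. We give a short, self-contained proof of their theorem. It rests on the maximum principle for the heat equation and uses no Alberti representations, currents, blow-ups or singular integrals.

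\medskip
\noindent\textsc{Keywords:} Cheeger's conjecture, Lipschitz differentiability space, converse of Rademacher's theorem, heat equation.
\end{abstract}

\maketitle

\section{Introduction}

Cheeger~\cite{Che99} extended Rademacher's theorem to doubling metric measure spaces $(X,\rho,\mu)$ that support a Poincar\'e inequality. Such a space splits into countably many pieces $U$, each with a Lipschitz map $\phi\colon X\to\R^d$, so that every Lipschitz function is, to first order, an affine function of $\phi$ near almost every point of $U$. Following Keith~\cite{Kei04}, one takes this conclusion as the definition of a \emph{Lipschitz differentiability space}. Cheeger's conjecture~\cite[Conjecture~4.63]{Che99}, in the form proved by De Philippis, Marchese and Rindler~\cite{DMR17}, says that $\phi_\#(\mu\restrict U)$ gives no mass to Lebesgue null sets. For $X=\R^d$ and $\phi=\mathrm{Id}$ this is the weak converse of Rademacher's theorem, which is due to Zahorski~\cite{Zah46} for $d=1$, to Alberti, Cs\"ornyei and Preiss~\cite{ACP05} for $d=2$, and to De Philippis and Rindler~\cite{DR16} in general.

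The proof in~\cite{DMR17} combines three substantial results. A theorem of Bate~\cite{Bat15} decomposes $\mu$ along $d$ independent families of curve fragments. A construction of Alberti and Marchese~\cite{AM16} turns the images of these families into normal currents. The structure theorem of~\cite{DR16}, proved by blow-up and singular integral estimates, then gives absolute continuity. A later proof for spaces with a Poincar\'e inequality, by Eriksson-Bique and Murugan~\cite{EM25}, also depends on~\cite{AM16,DR16}.

There are now other approaches to the Euclidean part of this argument. Arroyo-Rabasa and Aussedat~\cite{AA26} reprove the structure theorem with the help of a quasiconvex function, and quantitative versions are obtained in~\cite{GR26,DGPR26} from integral estimates along the heat flow. Bouafia and De Pauw~\cite[Section~4.4]{BD26} show that top-dimensional metric currents of finite mass are absolutely continuous, using duality and a maximal function criterion of Bru\`e, Nguyen and Stefani. G\'asp\'ar~\cite{Gas26} uses convex analysis and Brouwer's theorem to map any compact null set into finitely many hyperplanes by a $1$-Lipschitz map close to the identity.

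Here we prove the full metric statement without using any of the results above. The definitions are recalled in Section~\ref{sc:setup}.

\begin{theorem}\label{thm:main}
If $(U,\phi)$ is a $d$-dimensional chart of a Lipschitz differentiability space $(X,\rho,\mu)$, then $\phi_\#(\mu\restrict U)\ll\Lcal^d$.
\end{theorem}

The proof has three steps. Let $\nu$ be a probability measure on a compact null set. The maximum principle, applied to one quadratic expression, shows that $\nabla\nu$ is not the divergence of a small measure plus a bounded function (Lemma~\ref{lem:heat}). By duality, there are smooth $1$-Lipschitz functions that tend to zero while their gradients tend to a nonzero limit on a set of positive $\nu$-measure (Lemma~\ref{lem:small}). An alternating series of such functions, cut off and composed with $\phi$, is Lipschitz but not almost everywhere differentiable. Besides calculus and basic measure theory, we need only the Hahn--Banach and Riesz theorems, weak compactness in $L^2$, and Mazur's lemma.

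Several of the ideas are borrowed. The quadratic expression is adapted from Burkholder's function for the weak-type inequality under differential subordination~\cite{Bur89}. The statement of Lemma~\ref{lem:heat} follows from~\cite{DR16}, and the closest precedent for combining such a statement with duality is~\cite{BD26}. Lemma~\ref{lem:small} is a form of the known fact that the gradient is not closable with respect to a singular measure. This fact is deduced from~\cite{DR16} in~\cite{DLP20,ABM25}, and the maps of~\cite{Gas26} offer another route to it. Lemma~\ref{lem:chart} is a uniform version of an observation of Bate and Speight~\cite{BS13}. Summing perturbations at widely separated scales is the usual way to destroy differentiability, see~\cite{AM16,Bat15}, and our last step can be viewed as a direct proof of a special case of the weak$^*$ continuity of the differential, for which see Schioppa~\cite{Sch16}. What this note adds is the proof of Lemma~\ref{lem:heat} by the maximum principle, and a passage from Lemma~\ref{lem:small} to Theorem~\ref{thm:main} that needs no structure theory for $X$.

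\section{Setup}\label{sc:setup}

\subsection{Lipschitz differentiability spaces}
Let $(X,\rho)$ be a complete separable metric space with a positive Radon measure $\mu$. Let $U\subset X$ be Borel and let $\phi\colon X\to\R^d$ be Lipschitz. We assume $d\ge1$, since Theorem~\ref{thm:main} is trivial for $d=0$. A function $F\colon X\to\R$ is \emph{differentiable} at $x\in U$ with respect to $(U,\phi)$ if exactly one $a\in\R^d$ satisfies
\[
 F(y)-F(x)-a\cdot(\phi(y)-\phi(x))=o(\rho(x,y))\qquad\text{as }y\to x.
\]
Uniqueness forces $x$ to be non-isolated. We call $(U,\phi)$ a \emph{$d$-dimensional chart} of $(X,\rho,\mu)$ if every Lipschitz function $F\colon X\to\R$ is differentiable at $\mu$-almost every point of $U$. A \emph{Lipschitz differentiability space} is one that is covered by countably many charts.

Uniqueness of the differential means that $\phi$ moves in every direction near $x$. Compactness makes this uniform.

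\begin{lemma}\label{lem:chart}
Let $(U,\phi)$ be a $d$-dimensional chart and let $Y\subset U$ be a Borel set with $\mu(Y)>0$. There are a compact set $A\subset Y$ with $\mu(A)>0$ and a constant $c>0$ with the following property. For each $r>0$ there is $s=s(r)>0$ such that, for all $x\in A$ and $e\in\Sph$, some $y\in X$ satisfies
\begin{equation}\label{eq:chart}
 s<\rho(x,y)<r\qquad\text{and}\qquad |e\cdot(\phi(y)-\phi(x))|>c\,\rho(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $O(c,s,r)$ be the set of pairs $(x,e)\in X\times\Sph$ for which some $y$ satisfies~\eqref{eq:chart}. This set is open. Since $\Sph$ is compact,
\[
 A_c:=\bigcap_{j\ge1}\bigl\{x\in X:\{x\}\times\Sph\subset O(c,0,1/j)\bigr\}
\]
is a countable intersection of open sets. At $\mu$-almost every $x\in U$ the zero function has a unique differential, which means that the seminorm
\[
 e\mapsto\limsup_{y\to x}\frac{|e\cdot(\phi(y)-\phi(x))|}{\rho(x,y)}
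\]
is a norm on $\R^d$. It then has a positive minimum on $\Sph$, so $x\in A_c$ for some rational $c>0$. Hence one of the sets $Y\cap A_c$ contains a compact set $A$ of positive measure. For fixed $r$, the open sets $O(c,s,r)$ increase as $s\downarrow0$ and cover the compact set $A\times\Sph$. So one of them contains it.
\end{proof}

\subsection{The heat flow}
Vectors, matrices and their gradients carry the Euclidean norm of their entries, and $|E|$ is the corresponding total variation of a matrix-valued measure $E$. For a matrix field $M$ we set $(\diver M)_i=\sum_j\partial_jM_{ij}$, so that $|\diver M|^2\le d\,|\nabla M|^2$ by the Cauchy--Schwarz inequality.

Let $P_t$ denote convolution with $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$, with $P_0=\mathrm{Id}$, and let $L=\partial_t-\Delta$. If $\sigma$ is a finite measure or a bounded function, possibly vector-valued, then $h(\cdot,t)=P_t\sigma$ is smooth on $\R^d\times(0,\infty)$ and
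\begin{equation}\label{eq:heat}
 Lh=0,\qquad L\bigl(|h|^2\bigr)=-2|\nabla h|^2.
\end{equation}

\section{Proof of Cheeger's conjecture}

The following estimate is the only place where we use that a set has Lebesgue measure zero.

\begin{lemma}\label{lem:heat}
Let $\nu$ be a probability measure on $\R^d$ whose support is compact and $\Lcal^d$-null. Suppose that
\begin{equation}\label{eq:pde}
 \nabla\nu=\diver E+b
\end{equation}
in the sense of distributions, where $E$ is a finite $\R^{d\times d}$-valued measure and $b\in L^\infty(\R^d;\R^d)$. Then $|E|(\R^d)\ge1/\sqrt{2d}$.
\end{lemma}

\begin{proof}
On $\R^d\times(0,\infty)$ define
\[
 u:=P_t\nu,\qquad M:=\sqrt{2d}\,P_tE,\qquad m:=\sqrt{2d}\,P_t|E|.
\]
It suffices to prove that $u\le m$ and to integrate in $x$. We have $|M|\le m$. Also, \eqref{eq:pde} gives $\nabla u=(2d)^{-1/2}\diver M+P_tb$, and therefore $|\nabla u|^2\le|\nabla M|^2+2\|b\|_\infty^2$.

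Fix $\eps>0$, put $B:=1+4\|b\|_\infty^2$, and consider
\[
 W:=u-m-\eps\bigl(u^2-|M|^2\bigr).
\]
By~\eqref{eq:heat} and the two bounds just noted,
\begin{gather}
 LW=2\eps\bigl(|\nabla u|^2-|\nabla M|^2\bigr)<\eps B,\label{eq:sub}\\
 W\le(u-m)\bigl(1-\eps(u+m)\bigr).\label{eq:factor}
\end{gather}
Let $w:=\max\{W,0\}$ where $u>m$, and $w:=0$ elsewhere. By~\eqref{eq:factor} we have $W\le0$ where $u=m$, so $w$ is continuous. If $w>0$ at a point, then $w=W$ nearby, and~\eqref{eq:factor} gives $w\le u<1/\eps$ there. Thus, everywhere,
\begin{equation}\label{eq:w}
 0\le w\le\min\{u,1/\eps\}.
\end{equation}

Write $w_t=w(\cdot,t)$ and let $0<\tau<T$. We claim that the continuous function
\[
 z(x,t):=w_t(x)-P_{t-\tau}w_\tau(x)-\eps Bt
\]
is nonpositive on $\R^d\times[\tau,T]$. It is negative for $t=\tau$. It is also negative for large $|x|$, uniformly in $t$, because $z\le u-\eps B\tau$. So if the claim fails, $z$ attains a positive maximum at a point with $t>\tau$. At that point $w>0$, so $z$ is smooth nearby and $Lz<0$ by~\eqref{eq:sub}. But at such a maximum $\partial_tz\ge0$ and $\Delta z\le0$. This proves the claim, and hence
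\[
 w_T\le P_{T-\tau}w_\tau+\eps BT.
\]

Now let $\tau\downarrow0$. Then $u(\cdot,\tau)\to0$ off the support of $\nu$, hence $\Lcal^d$-almost everywhere. By~\eqref{eq:w}, the bound $p_{T-\tau}\le2^{d/2}p_T$ for $\tau\le T/2$, and dominated convergence, $P_{T-\tau}w_\tau\to0$ pointwise. Therefore $w_T\le\eps BT$. At a point $(x,T)$ with $u>m$ this would give
\[
 0<u-m\le\eps\bigl(u^2+BT\bigr)\qquad\text{for every }\eps>0,
\]
which is impossible. Hence $u\le m$.
\end{proof}

Duality turns this estimate into a supply of small functions whose gradients are not small.

\begin{lemma}\label{lem:small}
Let $\nu$ be a probability measure on $\R^d$ whose support is compact and $\Lcal^d$-null. There are a compact set $K\subset\R^d$ with $\nu(K)>0$, a map $v\colon K\to\R^d\setminus\{0\}$, and $1$-Lipschitz functions $g_n\in C_c^\infty(\R^d)$ such that
\[
 g_n\to0\ \text{ uniformly on }\R^d,\qquad \nabla g_n\to v\ \text{ uniformly on }K.
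\]
\end{lemma}

\begin{proof}
Fix $n\ge1$ and suppose that
\[
 \int\diver G\dd\nu\le\frac1{2d}\Bigl(\|\nabla G\|_\infty+n\int|G|\dd x\Bigr)
 \qquad\text{for all }G\in C_c^\infty(\R^d;\R^d).
\]
Regard the left-hand side as a linear functional of the pair $(\nabla G,G)$. By the Hahn--Banach theorem it extends, with the same bound, to $C_0(\R^d;\R^{d\times d})\times L^1(\R^d;\R^d)$. The Riesz representation theorems then give a measure $E$ with $|E|(\R^d)\le1/(2d)$ and a field $b\in L^\infty(\R^d;\R^d)$ such that
\[
 \int\diver G\dd\nu=\int\nabla G:\mathrm{d}E-\int G\cdot b\dd x
 \qquad\text{for all }G\in C_c^\infty(\R^d;\R^d).
\]
This is~\eqref{eq:pde}, so we have contradicted Lemma~\ref{lem:heat}.

After normalizing, we therefore find $G_n\in C_c^\infty(\R^d;\R^d)$ with
\[
 \|\nabla G_n\|_\infty\le1,\qquad \int|G_n|\dd x\le\frac1n,\qquad \int\diver G_n\dd\nu>\frac1{2d}.
\]
These fields are $1$-Lipschitz and tend to zero in $L^1(\R^d)$, so they tend to zero uniformly. Along a subsequence, $\nabla G_n$ converges weakly in $L^2(\nu)$ to a matrix field whose trace has positive integral. Choose a row $v$ of this field that is nonzero in $L^2(\nu)$, and let $g_n$ be the corresponding component of $G_n$. By Mazur's lemma we may replace each $g_n$ by a finite convex combination of $g_n,g_{n+1},\dots$ so that $\nabla g_n\to v$ strongly in $L^2(\nu)$. The new functions are still $1$-Lipschitz and tend to zero uniformly. Along a further subsequence $\nabla g_n\to v$ at $\nu$-almost every point. Egorov's theorem and inner regularity now give the compact set $K\subset\{v\ne0\}$.
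\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\mu(U\cap\phi^{-1}(N))>0$ for some Borel set $N$ with $\Lcal^d(N)=0$. Choose a compact set $Z\subset U\cap\phi^{-1}(N)$ with $0<\mu(Z)<\infty$. The probability measure $\nu:=\phi_\#(\mu\restrict Z)/\mu(Z)$ is supported in the compact null set $\phi(Z)$. Take $K$, $v$ and $g_n$ from Lemma~\ref{lem:small}, and note that $|v|\le1$ on $K$. Then take $A$, $c$ and $s(\cdot)$ from Lemma~\ref{lem:chart}, applied to $Y:=Z\cap\phi^{-1}(K)$. We construct a Lipschitz function $f\colon\R^d\to\R$ such that $f\circ\phi$ is differentiable at no point of $A$. Since $\mu(A)>0$, this contradicts the definition of a chart.

\medskip
\noindent\textit{Step 1: Construction of $f$.}
Start with $f_0:=0$ and $\eps_1:=1/2$. Suppose that we have $\eps_k>0$ and $f_{k-1}\in C_c^\infty(\R^d)$ with $|\nabla f_{k-1}|<2$ on $K$. Choose a smooth cut-off $0\le\chi_k\le1$ that equals $1$ near $K$ and has compact support in the open set $\{|\nabla f_{k-1}|<2\}$. For $n$ large enough, $h_k:=\chi_kg_n$ satisfies
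\begin{equation}\label{eq:h}
 \|h_k\|_\infty\le\eps_k,\qquad \|\nabla h_k\|_\infty\le2,\qquad |\nabla h_k-v|\le2^{-k}\ \text{ on }K.
\end{equation}
Set $f_k:=f_{k-1}+(-1)^kh_k$. Because the signs alternate,
\[
 |\nabla f_k|\le|v|+\sum_{j=1}^k2^{-j}<2\qquad\text{on }K,
\]
as the induction requires. Since $\nabla f_k$ and $\phi$ are Lipschitz, there is $r_k\in(0,1/k)$ such that
\begin{equation}\label{eq:taylor}
 \bigl|f_k(\phi(y))-f_k(\phi(x))-\nabla f_k(\phi(x))\cdot(\phi(y)-\phi(x))\bigr|\le\frac{\rho(x,y)}k
\end{equation}
whenever $\rho(x,y)<r_k$. We complete the inductive step by setting
\[
 s_k:=s(r_k),\qquad \eps_{k+1}:=\tfrac12\min\{\eps_k,\,s_k/k\}.
\]

On the support of $\chi_k$ we have $|\nabla f_k|\le2+2$, and elsewhere $\nabla f_k=\nabla f_{k-1}$. So every $f_k$ is $4$-Lipschitz. By the choice of the $\eps_k$, the $f_k$ converge uniformly to a $4$-Lipschitz function $f$, and
\begin{equation}\label{eq:tail}
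 \|f-f_k\|_\infty\le\sum_{j>k}\eps_j\le2\eps_{k+1}\le\frac{s_k}k.
\end{equation}

\medskip
\noindent\textit{Step 2: Non-differentiability.}
Suppose that $f\circ\phi$ has a differential $a$ at some $x\in A$. Put $\xi:=\phi(x)\in K$ and $a_k:=\nabla f_k(\xi)$. Write $a-a_k=|a-a_k|\,e_k$ with $e_k\in\Sph$. Lemma~\ref{lem:chart}, with $r=r_k$ and $e=e_k$, gives $y_k\in X$ with $s_k<\rho(x,y_k)<r_k$ such that, for $\xi_k:=\phi(y_k)$,
\begin{align*}
 c\,|a-a_k|\,\rho(x,y_k)
 &\le|(a-a_k)\cdot(\xi_k-\xi)|\\
 &\le|f(\xi_k)-f(\xi)-a\cdot(\xi_k-\xi)|\\
 &\qquad+|f_k(\xi_k)-f_k(\xi)-a_k\cdot(\xi_k-\xi)|+2\|f-f_k\|_\infty.
\end{align*}
The first term on the right is $o(\rho(x,y_k))$, because $y_k\to x$. By~\eqref{eq:taylor} and~\eqref{eq:tail}, the other two add up to at most $3\rho(x,y_k)/k$. Hence $a_k\to a$. On the other hand, \eqref{eq:h} gives
\[
 |a_k-a_{k-1}|=|\nabla h_k(\xi)|\to|v(\xi)|>0.
\]
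This contradiction shows that $f\circ\phi$ is differentiable at no point of $A$.
\end{proof}

\end{document}
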